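# Classical-Quantum Correspondence and Backreaction at All Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well the classical-quantum correspondence (CQC) describes a particle of mass $M$ that rolls down a linear potential while coupled to $K$ quantum oscillators, with no restriction on the elapsed time. For fixed $K$, the error in the mean position is at most $C(1+t)^2/M^2$. This is one power of $M$ below the backreaction itself, and the power is optimal. When $K$ grows in proportion to $M$, so that backreaction is of order one, the relative error of a runaway CQC solution tends to zero uniformly in time. We also show that the late-time acceleration of the quantum particle is quantized for all parameter values. For large $M$ and fixed $K$ we obtain the entangled wavefunction, for all times, as a sum over classical trajectories.

---

A classical background that creates quanta must lose energy to them. In the CQC of Vachaspati and Zahariade [1,2], each quantum oscillator is traded for a complex classical one, which then acts back on the background. The background, however, is itself a quantum variable. How accurate is the procedure, and for how long?

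Ref. [1] tested the CQC numerically for a rolling particle coupled to one oscillator. The Schrödinger equation could be integrated only for a short time, and the late-time quantum dynamics was left open. It was argued in [1,2] that the CQC becomes more accurate at late times. The model was extended to fields in [3]. More recent work on oscillating backgrounds finds numerically that the approximation has a finite break time [4], and perturbatively that parametric resonance causes runaway entanglement [5].

The CQC equations are of mean-field type. Such equations arise formally at large $N$ [6], and they can be justified on finite time intervals for a heavy particle [7]. Wavepacket approximations valid for all times are known for short-range scattering [8], including non-adiabatic transitions among finitely many levels that become constant at infinity [9]. None of these results covers the rolling problem at late times, where infinitely many levels separate without bound and each exerts a different force forever.

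Here we compare the CQC with the exact evolution for all $t\geq0$. The main results are the uniform error bounds (27) and (34). They are accompanied by the exact late-time law (18), which answers the question left open in [1], and by the wavefunction (24). Two ingredients are borrowed: wavepacket expansions in the manner of Hepp and Hagedorn [10,11], and the method of monotone observables from scattering theory [12]. The underlying mechanism, a linear potential generated by zero-point energy or by produced quanta, is familiar from [13,14].

Sec. I sets up the model and derives some exact identities. Sec. II applies them first to the CQC, then to the quantum problem, and then to the comparison of the two. We conclude in Sec. III. Two technical facts are proved in the Appendix.

## I. Rolling in the Heisenberg Picture

### A. Heisenberg equations

We take

$$
H=M\left(\frac{v^2}{2}-ax\right)+h(x),\qquad h=\sum_{k=1}^K h_k,\qquad h_k=\frac{p_k^2+\omega_k(x)^2z_k^2}{2},
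\tag{1}
$$

where $v=p_x/M$, $\omega_k^2=m_k^2+g_k^2x^2$, and $a,m_k,g_k>0$. We abbreviate $\epsilon=M^{-1/2}$ and $\tau=1+t$, so that $[x,v]=i\epsilon^2$.

The model of [1] is $K=M=1$, $m=\omega_0$, $g=\sqrt\lambda$. For $K=1$ and general $M$, rescaling $x$ gives the same model with acceleration $a\sqrt M$ and coupling $g^2/M$. In the variables of [1], large $M$ therefore means $\sqrt\lambda/a\to0$ at fixed $a\sqrt\lambda$.

With $D_k=\frac12\{z_k,p_k\}$ and $F=\partial_xh=\sum_k g_k^2xz_k^2$, the Heisenberg equations are

$$
\dot x=v,\quad \dot v=a-\epsilon^2F,\quad \frac{dz_k^2}{dt}=2D_k,\quad \dot D_k=p_k^2-\omega_k^2z_k^2,\quad \frac{dp_k^2}{dt}=-2\omega_k^2D_k .
\tag{2}
$$

Except in Sec. II B, the initial state is

$$
\psi_0=\epsilon^{-1/2}f\!\left(\frac{x-x_0}{\epsilon}\right)e^{iMv_0(x-x_0)}\otimes|0\rangle ,
\tag{3}
$$

where $f(q)\propto e^{-q^2/2\sigma^2}$ is normalized and $|0\rangle$ is the ground state of $h(x_0)$. The state used in [1] has $x_0=v_0=0$ and $\sigma=\sigma_x$. Constants $C$ are independent of $t$ and $M$ unless stated otherwise. The evolution preserves Schwartz functions (see the Appendix), which justifies the operator manipulations below.

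The operator $H_0=H+Max$ obeys $H_0\geq Mv^2/2$ and $\dot H_0=Mav$. Hence $\langle2\epsilon^2H_0\rangle^{1/2}$ grows at a rate of at most $a$, and

$$
\|v\psi_t\|\leq C\tau,\qquad \|x\psi_t\|\leq C\tau^2,\qquad \epsilon^2\langle h\rangle\leq C\tau^2 .
\tag{4}
$$

Writing $D=\sum_kD_k$, Eq. (2) also gives the virial identity

$$
B\equiv\tfrac12\{x,v\}-\tfrac12\epsilon^2D,\qquad 
\dot B=\tfrac32v^2-\epsilon^2H+\epsilon^2\sum_km_k^2z_k^2 .
\tag{5}
$$

### B. Adiabatic invariants

On a rolling trajectory $x\sim t^2$, $v\sim t$, $z_k\sim1/t$ and $p_k\sim t$. This suggests a power counting.

A smooth function $c(x)$ has *degree* $\nu$ if it and its derivatives are polynomially bounded on $\mathbb R$, and $|c^{(j)}(x)|\leq C_jx^{\nu-j}$ for $x\geq1$. For example, $\omega_k$ has degree $1$ and $\omega_k'-g_k$ has degree $-2$. We give $c(x)$ the *order* $2\nu$, and we give $v,\ z_k^2,\ D_k,\ p_k^2$ the orders $1,\ -2,\ 0,\ 2$. Orders add in products. We write $\mathcal O_\mu$ for an observable of order at most $\mu$ that is linear in the $z_k^2,D_k,p_k^2$, and $\mathcal Q_\mu$ for one that is quadratic in them.

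Let $\mathcal D=i[M(v^2/2-ax),\,\cdot\,]$ be the time derivative along free fall. It lowers the order by one. Define

$$
I_k=\frac{h_k}{\omega_k}-\frac12\,(\mathcal D\omega_k^{-1})D_k+\frac14\,(\mathcal D^2\omega_k^{-1})z_k^2 .
\tag{6}
$$

When we differentiate using (2), the terms containing $\mathcal D\omega_k^{-1}$ and $\mathcal D^2\omega_k^{-1}$ cancel, because $\frac12\{\omega_k^2,\mathcal D\omega_k^{-1}\}=-\mathcal D\omega_k$. What remains is $\frac14(\mathcal D^3\omega_k^{-1})z_k^2$, together with commutators of $\omega_l^2$ with the $v$-dependent coefficients. The largest commutator term is $[\omega_l^2,\mathcal D\omega_k^{-1}]\,z_l^2D_k$, which is $\epsilon^2$ times an observable of order $-4$. Thus

$$
\dot I_k=\mathcal O_{-7}+\epsilon^2\mathcal Q_{-4}.
\tag{7}
$$

Next we express the force through the $I_k$. With $c_k=\omega_k'/4\omega_k$, Eq. (2) gives

$$
g_k^2xz_k^2=\frac{\omega_k'}{\omega_k}h_k-\frac{d^2}{dt^2}(c_kz_k^2)+\frac{d}{dt}\big((\mathcal Dc_k)z_k^2\big)+2(\mathcal Dc_k)D_k .
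$$

The first term equals $g_kI_k+\frac12g_k(\mathcal D\omega_k^{-1})D_k+\mathcal O_{-4}$. The total coefficient $E_k(x,v)$ of $D_k$ then has order $-3$, and

$$
E_kD_k=\frac12\frac{d}{dt}(E_kz_k^2)+\mathcal O_{-6}+\epsilon^2\mathcal Q_{-6}.
$$

Therefore

$$
F=\sum_kg_kI_k+\frac{d^2}{dt^2}\mathcal O_{-4}+\frac{d}{dt}\mathcal O_{-5}+\mathcal O_{-4}+\epsilon^2\mathcal Q_{-4}.
\tag{8}
$$

### C. The CQC

The CQC equations [1] are

$$
\ddot X=a-\epsilon^2\sum_kg_k^2X|Z_k|^2,\qquad \ddot Z_k+\omega_k(X)^2Z_k=0,
\tag{9}
$$

with $X(0)=x_0$, $\dot X(0)=v_0$, $Z_k(0)=-i/\sqrt{2\omega_k(x_0)}$ and $\dot Z_k(0)=\sqrt{\omega_k(x_0)/2}$.

The CQC value $O_{\rm cq}$ of an observable is obtained by replacing $x,v,z_k^2,D_k,p_k^2$ with $X,\dot X,|Z_k|^2,{\rm Re}(Z_k^*\dot Z_k),|\dot Z_k|^2$. These numbers satisfy (2). Hence (4), (5), (7) and (8) hold for the CQC as well, with the same $\mathcal O_\mu$.

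## II. Backreaction

### A. Classical trajectories

We say that the CQC solution *runs away* if

$$
X(t)\geq ct^2\quad\text{for }t\geq t_0,
\tag{10}
$$

with $c>0$ and $t_0$ independent of $M$. When $K$ varies, we keep all $m_k,g_k$ in a fixed compact subset of $(0,\infty)$.

Runaway is automatic when $K/M$ is small. Suppose that $|\ddot X-a|\leq a/2$ on an interval $[0,t_*]$, and let $e_k=(h_k/\omega_k)_{\rm cq}$. Up to any fixed time, $e_k$ is bounded because $|\dot e_k|\leq|\dot\omega_k/\omega_k|e_k$. At later times $X\asymp t^2$, and the CQC value of (6) obeys

$$
|I_k-e_k|\leq Ct^{-3}e_k,\qquad 
|\dot I_k|=\left|\tfrac14(\mathcal D^3\omega_k^{-1})|Z_k|^2+(\ddot X-a)\,\partial_vI_k\right|\leq Ct^{-4}e_k .
$$

Gronwall's inequality bounds $e_k$ independently of $t_*$, $K$ and $M$. Since $g_k^2|X||Z_k|^2\leq2g_ke_k$, we get

$$
e_k\leq C,\qquad |\ddot X-a|\leq CK/M .
\tag{11}
$$

For small $K/M$ this improves on the supposition, so (11) holds for all $t$.

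Now fix $K$ and let $X_b(t)=x_0+v_0t+bt^2/2$. Denote by $Z_k^a$ the mode function in the fixed background $X_a$, and by $O_{\rm fb}$ the corresponding value of an observable. The bound on $e_k$ holds in that background too, so both mode functions are $O(1/\tau)$ and have derivatives $O(\tau)$. They are related by

$$
Z_k(t)-Z_k^a(t)=-2g_k^2\int_0^t ds\;{\rm Im}\big[Z_k^a(t)Z_k^a(s)^*\big]\,(X^2-X_a^2)(s)\,Z_k(s).
$$

By (11), $X^2-X_a^2=O(\epsilon^2\tau^4)$. The difference of the mode functions is therefore $O(\epsilon^2\tau^2)$, and its derivative is $O(\epsilon^2\tau^4)$. For any observable of order $\mu$ it follows that

$$
|O_{\rm cq}|+|O_{\rm fb}|\leq C\tau^\mu,\qquad |O_{\rm cq}-O_{\rm fb}|\leq C\epsilon^2\tau^{\mu+3}.
\tag{12}
$$

Finally, consider any runaway solution with $K/M$ bounded. By (4) and (10), $\epsilon^2D$ and $\epsilon^2\sum_k|Z_k|^2$ are bounded. From (5), the quantity $J=BX^{-3/2}$ satisfies

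$$
\dot J=\epsilon^2X^{-3/2}\Big(\sum_km_k^2|Z_k|^2-H\Big)+\tfrac34\epsilon^2D\dot XX^{-5/2}=O(t^{-3}).
$$

Also $d(2\sqrt X)/dt=J+O(t^{-3})$. Integrating, we find a constant $u_*$ such that, uniformly in $M$,

$$
X=u_*t^2+O(t),\qquad \dot X=2u_*t+O(1).
\tag{13}
$$

Dividing the conserved energy by $X$ identifies the final acceleration:

$$
2u_*=a-\frac1M\lim_{t\to\infty}\sum_kg_k\left(|\beta_k|^2+\tfrac12\right),
\tag{14}
$$

where $|\beta_k|^2=e_k-\frac12$ is the number of quanta produced. The value $a-\sqrt\lambda/2$ given in [1] is the case $\beta=0$.

### B. Late-time quantum dynamics

In this subsection $M$ and $K$ are arbitrary, $\psi_0$ is any normalized Schwartz function, and constants may depend on all three. For $n\in\mathbb N_0^K$ define

$$
G_n=\sum_kg_k\left(n_k+\tfrac12\right),\qquad b_n=a-\frac{G_n}{M},\qquad 
\mathcal A=\{0\}\cup\{b_n:\ b_n>0\}.
\tag{15}
$$

The set $\mathcal A$ is finite.

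Put $u=x/t^2$ and $w=v/t-2u$. The virial identity gives

$$
\frac{d}{dt}\left(\frac{2B}{3t^3}-u^2\right)=\frac{w^2}{t}+\frac{2\epsilon^2}{3t^3}\Big(\sum_km_k^2z_k^2-H\Big)+\frac{\epsilon^2D}{t^4}.
$$

By (4), and because $|\langle D\rangle|\leq C\langle h\rangle$, the bracket on the left has a bounded expectation value. On the right, the $H$ and $D$ terms are integrable and the $z_k^2$ term is positive. Hence

$$
\int_1^\infty\|w\psi_t\|^2\,\frac{dt}{t}<\infty .
\tag{16}
$$

We combine this with energy conservation, written as

$$
\frac{H}{t^2}=\frac M2w^2+M\{u,w\}+\mathcal G,\qquad \mathcal G=Mu(2u-a)+\frac{h(x)}{t^2}.
$$

Let $\chi(u)$ be smooth and supported in a compact interval on which $2u\notin\mathcal A$. If $u<0$ on this interval, then $\mathcal G\geq c>0$. If $u>0$, the eigenvalues of $\mathcal G$ at fixed $x$ are $Mu(2u-b_n)$ plus a positive term $O(G_nt^{-4})$. For large $t$ they stay away from zero, and the negative ones belong to a fixed finite set of $n$.

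In either case the operator $\Sigma(x)={\rm sign}\,\mathcal G$ has a bounded $x$ derivative, and $\Sigma\mathcal G\geq c>0$. Take the inner product of $H\psi_t/t^2$ with $\chi^2\Sigma\psi_t$. The norm $\|H\psi_t\|$ is constant, $[w,\chi^2\Sigma]=O(1/t)$, and $[u,w]=O(t^{-3})$. Moving one factor of $w$ to the left in the $w^2$ term gives

$$
c\|\chi\psi_t\|^2\leq C\left(t^{-2}+\|w\psi_t\|^2+\|\chi\psi_t\|\,\|w\psi_t\|\right).
$$

Together with (16), this implies

$$
\int_1^\infty\|\chi(u)\psi_t\|^2\,\frac{dt}{t}<\infty .
\tag{17}
$$

Now let $\gamma(u)$ be smooth, compactly supported, and constant near each point of $\mathcal A/2$. Then

$$
\frac{d}{dt}\langle\gamma(u)\rangle=\frac1t\,{\rm Re}\langle\gamma'(u)\psi_t,w\psi_t\rangle
$$

is integrable by (16), (17) and the Cauchy-Schwarz inequality. So $\langle\gamma(u)\rangle$ converges. If $\gamma$ vanishes near $\mathcal A/2$, then (17) forces the limit to be zero. Since $\langle u^2\rangle$ is bounded, neither probability nor first moment escapes to infinity.

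We have shown that *the late-time acceleration is quantized*. There are probabilities $P_b$, summing to one, such that as $t\to\infty$

$$
\text{the distribution of }\frac{2x}{t^2}\ \longrightarrow\ \sum_{b\in\mathcal A}P_b\,\delta_b,
\qquad 
\frac{2\langle x\rangle}{t^2}\ \longrightarrow\ \sum_{b\in\mathcal A}P_b\,b .
\tag{18}
$$

For the parameters simulated in [1], $M=a=\lambda=1$, we have $\mathcal A=\{0,\frac12\}$. Whatever part of the wavefunction keeps accelerating does so at exactly $a-\sqrt\lambda/2$. The CQC acceleration (14), by contrast, need not belong to $\mathcal A$. When it does not, the probability of finding the particle within $o(t^2)$ of the CQC trajectory tends to zero.

### C. Full wavefunction

We now fix $K$ and take $M$ large. Eq. (18) suggests building one wavepacket around each parabola $X_{b_n}$.

A function of $t\geq0$ and $b\in[a/2,a]$ has order $\mu$ if its derivatives $\partial_t^j\partial_b^l$ are $O(\tau^{\mu-j})$. The Appendix shows that the equation

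$$
\ddot\rho_k+\omega_k(X_b)^2\rho_k=\rho_k^{-3}
$$

has a positive solution for which $\Omega_k=\rho_k^{-2}$ differs from $\omega_k(X_b)$ by a function of order $-4$. This solution defines the outgoing number states in the background $X_b$, as in [15].

Introduce $q=(x-X_b)/\epsilon$, $s_k=\omega_k(x)/\omega_k(X_b)$ and $y_k=\sqrt{s_k}\,z_k/\rho_k$. Write

$$
\psi=\epsilon^{-1/2}e^{iM[S_b+\dot X_b(x-X_b)]}\prod_k\left(s_k^{1/4}\rho_k^{-1/2}e^{i\dot\rho_kz_k^2/2\rho_k}\right)\phi(q,y,t),
\tag{19}
$$

where $S_b=\int_0^t(\dot X_b^2/2+aX_b)\,dt'$. This transformation is unitary.

Let $\pi=-i\partial_q$, let $N_k$ be the number operator of $y_k$ at unit frequency, and set $\theta_k=\frac12\ln s_k$ and $A=\sum_k(\partial_q\theta_k)D_k$. For $b=b_n$, substitution shows that $\phi$ evolves with the Hamiltonian

$$
H_n=\frac{\pi^2}{2}+\sum_k\Omega_k\left(N_k+\tfrac12\right)+\epsilon q\sum_kg_k(N_k-n_k)+V,
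\tag{20}
$$

where

$$
\begin{aligned}
V={}&\tfrac12\{\pi,A\}+\tfrac12A^2+\sum_k(\partial_t\theta_k)D_k
+\sum_k\big[\Omega_k(s_k-1)-\epsilon g_kq\big]\left(N_k+\tfrac12\right)\\
&+\frac12\sum_k\left(s_k-s_k^{-1}\right)\left(\frac{\omega_k(X_b)^2}{\Omega_k}-\Omega_k\right)y_k^2 .
\end{aligned}
$$

Removing the free evolution $e^{-it\pi^2/2}$ replaces $q$ by $q+t\pi$, which has order one. Expand $V=\sum_{j\geq1}\epsilon^jV_j$. The coefficients of $\epsilon^j$ have the following orders:

- In $\theta_k$ the order is $-j$, so in $\partial_q\theta_k$ and $\partial_t\theta_k$ it is $-1-j$.
- In the square bracket the order is $-2-j$, because $\omega_k'-g_k$ has degree $-2$.
- In the last sum the order is $-4-j$.

Thus $V_j$ is a polynomial in $q$, $\pi$ and the ladder operators, with coefficients of order $-1-j$. In particular, every $V_j$ is integrable in time.

The Taylor remainders obey the same counting when applied to Schwartz functions. Indeed, for $c$ of degree $\nu$ there is an exponent $R$, depending on $j$, such that

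$$
|c^{(j)}(X_b+\delta)|\leq C\tau^{2(\nu-j)}\left(1+|\delta|/\tau\right)^{R}\quad\text{for all }\delta .
\tag{21}
$$

This is immediate when $t$ is bounded or $|\delta|\leq X_b/2$. Otherwise $|\delta|/\tau$ exceeds a constant times $\tau$, and a power of it dominates any polynomial in $\tau$ and $\delta$.

Given a Schwartz function $f_n(q)$, we look for a *branch*

$$
\phi=e^{-it\pi^2/2}\,e^{-i\sum_k(n_k+\frac12)\int_0^t\Omega_k}\sum_{j=0}^L\epsilon^j\phi_j,\qquad \phi_0=f_n\otimes|n\rangle .
$$

Let $\phi_{j,\ell}$ be the component of $\phi_j$ along $|n+\ell\rangle$. Only finitely many $\ell$ occur for each $j$, and the Schrödinger equation requires

$$
(i\partial_t-\ell\cdot\Omega)\,\phi_{j,\ell}=(\ell\cdot g)(q+t\pi)\phi_{j-1,\ell}+\sum_{r=1}^j(V_r\phi_{j-r})_\ell .
\tag{22}
$$

We claim that $\phi_{j,\ell}$ can be chosen as a polynomial in $q,\pi$ acting on $f_n$, with coefficients of order $-j$ if $\ell\cdot g=0$ and of order $-3-j$ otherwise.

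Assume this for smaller $j$. The right side of (22) then has order $-1-j$. If $\ell\cdot g=0$, then $\ell\cdot\Omega$ has order $-2$, and integration from $t=\infty$ gives a solution of order $-j$. If $\ell\cdot g\neq0$, then $|\ell\cdot\Omega|\asymp t^2$ at late times, and the Appendix gives a solution of order $-3-j$. This proves the claim.

The branch therefore solves the Schrödinger equation up to a residual of norm $C\epsilon^{L+1}\tau^{-2-L}$. Apart from $b$, the label $n$ enters only through matrix elements of ladder operators. Hence $C$ is at most a polynomial in $|n|$ times a Schwartz seminorm of $f_n$.

It remains to match the initial state. Given a Schwartz function $\Phi=\sum_nf_n\otimes|n\rangle$, add up the branches with $|n|\leq1/\epsilon$. For these, $b_n\geq a/2$ when $M$ is large. At $t=0$ all branches share the same $q$ and the same prefactor $\epsilon^{-1/2}e^{iMv_0(x-x_0)}$. Remove this prefactor and expand in $\epsilon q$ and in $b_n-a=-\epsilon^2G_n$. As a function of $(q,z)$, the sum becomes

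$$
\sum_{j\leq L}\epsilon^jT_j\Phi+O(\epsilon^{L+1}).
$$

The $T_j$ are continuous maps of Schwartz space, and the restriction on $|n|$ costs less than any power of $\epsilon$. The map $T_0$ is the rescaling and quadratic phase in (19) with $b=a$ and $s_k=1$, so it is invertible.

We can therefore choose $\Phi=\sum_{j\leq L}\epsilon^j\Phi_j$ recursively, from $T_0\Phi_0=f\otimes|0\rangle$ and $T_0\Phi_j=-\sum_{r=1}^jT_r\Phi_{j-r}$. Call the resulting sum of branches $\Psi^{(L)}$. Its residual is integrable in time, so unitarity gives, for every $L$,

$$
\|(i\partial_t-H)\Psi^{(L)}_t\|\leq C_L\epsilon^{L+1}\tau^{-2-L},\qquad 
\sup_{t\geq0}\|\psi_t-\Psi^{(L)}_t\|\leq C_L\epsilon^{L+1}.
\tag{23}
$$

The leading term is explicit. Let $\Psi_n$ be the $L=0$ branch with $f_n=f$, with $s_k$ replaced by $1$ at a cost $O(\epsilon)$. It is a freely spreading Gaussian centered on $X_{b_n}(t)$, multiplied by the $n$th outgoing number state in that background. Writing $\Phi_0=f\otimes\sum_nc_n|n\rangle$, we obtain

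$$
\sup_{t\geq0}\Big\|\psi_t-\sum_{|n|\leq\sqrt M}c_n\Psi_n(t)\Big\|\leq\frac{C}{\sqrt M}.
\tag{24}
$$

The $c_n$ are the amplitudes of a squeezed vacuum. They vanish unless every $n_k$ is even, in which case

$$
|c_n|^2=\prod_k\binom{n_k}{n_k/2}\frac{2^{-n_k}|\beta_k|^{n_k}}{(1+|\beta_k|^2)^{(n_k+1)/2}} .
$$

Here $|\beta_k|^2$ is the final number of quanta in the background $X_a$. The probabilities in (18) are accordingly

$$
P_b=\sum_{n:\,b_n=b}|c_n|^2+O(M^{-1/2}).
$$

The Gaussians in two branches have an overlap of modulus

$$
\exp\left[-\frac{(G_n-G_{n'})^2}{M}\left(\frac{t^4}{16\sigma^2}+\frac{\sigma^2t^2}{4}\right)\right].
$$

So if any quanta are produced, the particle and the oscillators are entangled at order one once $t\gg M^{1/4}$.

### D. Error of the CQC

We now show that this entanglement does not spoil the mean trajectory. Take $\Psi=\Psi^{(3)}$. On each branch,

$$
x=X_b+\epsilon q,\quad v=\dot X_b+\epsilon(\pi+A),\quad z_k=\frac{\rho_ky_k}{\sqrt{s_k}},\quad p_k=\frac{\sqrt{s_k}}{\rho_k}\,p_{y_k}+\frac{\dot\rho_ky_k}{\sqrt{s_k}} .
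$$

Using (21) and the rapid decay of the $f_n$ in $n$, we find for every observable of order $\mu$ that

$$
\|O\Psi_t\|\leq C\tau^\mu .
\tag{25}
$$

Define $\Delta[O]=\langle\Psi,O\Psi\rangle-O_{\rm cq}$. We claim that

$$
|\Delta[\mathcal Q_\mu]|\leq C\tau^\mu,\qquad |\Delta[\mathcal O_\mu]|\leq C\epsilon^2\tau^{\mu+4}.
\tag{26}
$$

The first bound follows from (12) and (25). So does the second when $\epsilon\tau^2\geq1$.

For $\epsilon\tau^2\leq1$ we use perturbation theory about the fixed background. With $x=X_a+\epsilon q$, the Hamiltonian in the falling frame is

$$
\frac{\pi^2}{2}+h(X_a)+\epsilon qF(X_a)+\frac{\epsilon^2q^2}{2}\sum_kg_k^2z_k^2 .
$$

In the interaction picture, the last two terms are polynomials in $q$, $\pi$ and the ladder operators, with coefficients $O(\epsilon\tau)$ and $O(\epsilon^2)$ respectively. Duhamel's formula gives

$$
\psi_t=\tilde\psi+O(\epsilon^2\tau^4),\qquad \tilde\psi=\psi^{(0)}+\epsilon\psi^{(1)} .
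$$

Here $\psi^{(0)}$ is even in $q$, while $\psi^{(1)}$ is odd and is $O(\tau^2)$ in every Schwartz seminorm in the interaction picture. Thus $\tilde\psi$ also satisfies (25).

Expand $O=\mathcal O_\mu$ about $(X_a,\dot X_a)$. The terms linear in $\epsilon$ vanish by parity, so $\langle\tilde\psi,O\tilde\psi\rangle=O_{\rm fb}+O(\epsilon^2\tau^{\mu+4})$. Moreover,

$$
|\langle\Psi,O\Psi\rangle-\langle\tilde\psi,O\tilde\psi\rangle|\leq\|\Psi-\tilde\psi\|\left(\|O\Psi\|+\|O^\dagger\tilde\psi\|\right)\leq C\epsilon^2\tau^{\mu+4}.
$$

Together with (12), this proves (26).

The factor $\tau^4$ in (26) reflects the dephasing of the branches. It is compensated by the decay in (7) and (8). By (23) and (25), an observable of order $\mu$ obeys

$$
\frac{d}{dt}\Delta[O]=\Delta[\dot O]+O(\epsilon^4\tau^{\mu-5}).
$$

Eq. (7) then gives $d\Delta[I_k]/dt=O(\epsilon^2\tau^{-3})$, so $\Delta[I_k]=O(\epsilon^2)$ at all times. Eq. (8) becomes

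$$
\Delta[F]=\frac{d^2}{dt^2}\Delta[\mathcal O_{-4}]+\frac{d}{dt}\Delta[\mathcal O_{-5}]+O(\epsilon^2).
$$

By (26), the double time integral of the right side, including its initial terms, is $O(\epsilon^2\tau^2)$.

Now integrate the first two equations in (2). The quantity $\|\Psi\|^2-1$ and the initial values of $\Delta[x]$ and $\Delta[v]$ are $O(\epsilon^4)$, so $\Delta[x]=O(\epsilon^4\tau^2)$. By (4), (23) and (25), replacing $\Psi$ with the exact state changes $\langle x\rangle$ by $O(\epsilon^4\tau^2)$.

We conclude that, for fixed $K$ and all sufficiently large $M$,

$$
\boxed{\ |\langle x\rangle_t-X(t)|\leq\frac{C(1+t)^2}{M^2}\quad\text{for all }t\geq0 .\ }
\tag{27}
$$

By (14), the backreaction $X_a-X$ is of size $t^2/M$ at late times. The CQC thus reproduces it with a relative error $O(1/M)$ that does not grow.

The power of $M$ is optimal. Take $K=1$ and $x_0=v_0=0$. By parity, $\langle xz^2\rangle$ is odd in $a$. Using (2), the terms odd in $a$ in the first four time derivatives of $xz^2$ are

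$$
0,\qquad az^2,\qquad 6aD,\qquad a\left(12p^2-12m^2z^2-16g^2x^2z^2-\epsilon^2g^2z^4\right).
$$

At $t=0$ the quantum and CQC values first differ in the last expression. There $\langle x^2\rangle=\epsilon^2\sigma^2/2$ replaces $0$, and $\langle z^4\rangle=3/4m^2$ replaces $1/4m^2$. At fixed $t$, perturbation theory in $\epsilon$ therefore gives

$$
\lim_{M\to\infty}M^2\big(\langle x\rangle_t-X(t)\big)=\frac{ag^4(1+8m\sigma^2)}{1440\,m^2}\,t^6+O(t^7),
\tag{28}
$$

which is nonzero for small $t>0$. This error increases with $\sigma$. Widening the initial packet, which was proposed in [1] as the limit in which the CQC becomes exact, does not remove it.

### E. Many oscillators

For fixed $K$, backreaction is a small correction. The self-consistency of (9) matters at leading order when $K$ is comparable to $M$. An example is the homogeneous lattice model of [3], with the background quantized as a single degree of freedom. There $K$ is the number of sites and $M$ is the volume.

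We now assume only that $K\leq\kappa M$ for some fixed $\kappa$, and that the CQC solution runs away. All constants below are independent of $K$.

**Bounded times.** Here we use a standard estimate on the number of fluctuations [10,16]. Put $x=X+\epsilon q$ and $v=\dot X+\epsilon\pi$. In the interaction picture of $h(X(t))$ we have $z_k=Z_k^*d_k+Z_kd_k^\dagger$, and the Hamiltonian is

$$
\frac{\pi^2}{2}+\epsilon qXS+\frac{\epsilon^2q^2}{2}\Big(S+\sum_kg_k^2|Z_k|^2\Big),\qquad S=\sum_kg_k^2:\!z_k^2\!:\,.
$$

It changes $\mathcal N=\frac12(q^2+\pi^2+1)+\sum_kd_k^\dagger d_k$ by at most four.

For $t\leq T$, the norm of $S$ on the eigenspace $\mathcal N=j$ is at most $C_T(\sqrt{Kj}+j)$. If $j\leq M+4$, the Hamiltonian on that eigenspace therefore has norm at most $C_Tj$. Only these eigenspaces contribute to its commutator with $\min(\mathcal N,M)$, so Gronwall's inequality gives

$$
\langle\min(\mathcal N,M)\rangle\leq C_T\qquad(t\leq T).
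\tag{29}
$$

Up to an error that vanishes as $M\to\infty$, the state lies in the subspace $\mathcal N\leq\sqrt M$. On this subspace $x-X$, $v-\dot X$ and $\epsilon^2(D-D_{\rm cq})$ are all $O(M^{-1/4})$.

**Late times.** On $x>0$ we pass to the variables $y_k=\sqrt x\,z_k$. The velocity conjugate to $x$ at fixed $y$ is $\tilde v=v-\epsilon^2D/2x$, and

$$
\epsilon^2H=\frac{\tilde v^2}{2}-(a-\epsilon^2\Gamma)x+W,\qquad 
W=\frac{\epsilon^2D}{4}\{\tilde v,x^{-1}\}+\frac{\epsilon^4D^2}{8x^2}+\frac{\epsilon^2Y}{x}.
\tag{30}
$$

The operators $\Gamma=\frac12\sum_k(p_{y_k}^2+g_k^2y_k^2)$, $Y=\frac12\sum_km_k^2y_k^2$ and $D$ commute with $x$ and $\tilde v$.

We first bound these three operators. Conservation of $\|H\psi_t\|\leq CM$ and Eq. (4) give $\|H_0\psi_t\|\leq CM\tau^2$. Squaring $H_0$ gives $H_0^2\geq h^2-\frac12\epsilon^2\partial_x^2h$, and $\partial_x^2h\leq Ch$. Hence $\|h\psi_t\|\leq CM\tau^2$. At fixed $x\geq1$, each of $\Gamma,Y,D$ is a sum of one-mode quadratic expressions with bounded coefficients. Each is thus bounded relative to $K$ plus the total number operator, and hence relative to $h/x$. For any fixed cutoff $\zeta(u)$ with compact support in $u>0$, and for large $t$,

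$$
\epsilon^2\big(\|\zeta\Gamma\psi_t\|+\|\zeta Y\psi_t\|+\|\zeta D\psi_t\|\big)\leq C .
\tag{31}
$$

The variables $u=x/t^2$ and $\eta=\tilde v/t$ satisfy $[u,\eta]=i\hbar_t$, with $\hbar_t=\epsilon^2/t^3$. For a smooth $\vartheta(u,\eta)$ with compact support in $u>0$, let $\widehat\vartheta$ be its Weyl quantization, multiplied on both sides by a cutoff $\zeta$ that equals one near that support. We use the following standard facts of semiclassical calculus [17, Ch. 4].

- Symbols with bounded derivatives give uniformly bounded operators.
- Products, and commutators divided by $i\hbar_t$, correspond to products and Poisson brackets of symbols up to $O(\hbar_t)$. If the supports are disjoint, the product is smaller than every power of $\hbar_t$.
- A nonnegative symbol gives an operator $\geq-C\hbar_t$ (the sharp Gårding inequality).

The three terms of $W$ are of size $t^{-1}$, $t^{-4}$ and $t^{-2}$ at fixed $u,\eta$. Since $\epsilon^{-2}=t^{-3}/\hbar_t$, Eq. (31) shows that they contribute $O(t^{-4})$ to $d\langle\widehat\vartheta\rangle/dt$. The rest of (30), together with the explicit time dependence, contributes to $t\,d\widehat\vartheta/dt$ the symbol

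$$
(\eta-2u)\,\partial_u\vartheta+(a-\epsilon^2\Gamma-\eta)\,\partial_\eta\vartheta .
$$

Energy conservation eliminates $\Gamma$. Multiply (30) by $t^{-2}$ and by the quantization of $u^{-1}\partial_\eta\vartheta$, and take the expectation value. The left side and the $W$ term are $O(t^{-2})$. So $a-\epsilon^2\Gamma$ may be replaced above by $\eta^2/2u$, with the result

$$
t\frac{d}{dt}\langle\widehat\vartheta\rangle=\langle\widehat{\vartheta_1}\rangle+O(t^{-2}),\qquad 
\vartheta_1=(\eta-2u)\left(\partial_u+\frac{\eta}{2u}\partial_\eta\right)\vartheta .
\tag{32}
$$

Fix a small $\delta>0$ and take $\vartheta=\chi_1(u)\chi_2(\xi)$, where $\xi=\eta/2\sqrt u$ and $0\leq\chi_1,\chi_2\leq1$. We choose:

- $\chi_1$ supported in $|u-u_*|<\delta$, equal to one for $|u-u_*|\leq\delta/2$, and monotone on either side;
- $\chi_2$ supported where $\xi>0$ and $|\xi^2-u_*|<\delta/2$, and equal to one near $\sqrt{u_*}$.

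These choices can be made uniformly in $M$, because $c\leq u_*\leq a/2$. The derivative in (32) annihilates $\xi$, so

$$
\vartheta_1=2\sqrt u\,(\xi-\sqrt u)\,\chi_1'(u)\,\chi_2(\xi)\geq0 .
$$

The sharp Gårding inequality gives both $d\langle\widehat\vartheta\rangle/dt\geq-C_\delta t^{-3}$ and $\widehat\vartheta\leq\chi_1(u)+C_\delta\hbar_t$.

For large fixed $T$, Eq. (13) places the CQC value of $(u,\eta)$ where $\vartheta=1$. By (29) the state concentrates at that point, so $\langle\widehat\vartheta\rangle_T\to1$ as $M\to\infty$. Therefore

$$
\liminf_{M\to\infty}\ \inf_{t\geq T}\ {\rm Prob}\big(|x/t^2-u_*|<\delta\big)\geq1-\frac{C_\delta}{T^2}.
\tag{33}
$$

The second-moment bound (4) converts (29) and (33) into bounds on $\langle|x-X|\rangle$. We use (13), and take $M\to\infty$, then $T\to\infty$, and then $\delta\to0$.

We conclude that, whenever $K\leq\kappa M$ and the CQC solution runs away,

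$$
\boxed{\ \lim_{M\to\infty}\ \sup_{t\geq0}\ \frac{\langle\,|x-X(t)|\,\rangle_t}{(1+t)^2}=0 .\ }
\tag{34}
$$

The backreaction need not be small for this to hold. When $\kappa$ is small, (11) guarantees the runaway condition.

## III. Conclusions

For the rolling particle, the CQC is a controlled approximation for all times. With a fixed number of oscillators it gives the backreaction on the mean position to relative accuracy $1/M$, and this rate is optimal. With an extensive number of oscillators, its runaway solutions become exact in the infinite-volume limit, uniformly in time.

The reason is not that the background becomes more classical as it rolls. At fixed $K$ the wavefunction splits into branches labeled by the number of quanta produced, each with its own constant acceleration. The branches become orthogonal after a time of order $M^{1/4}$. The CQC survives because the late-time force is linear in the occupation numbers and these are adiabatically conserved, so one trajectory can follow the average over the branches. Entanglement of order one therefore need not signal a break time for the mean. The information that the single trajectory misses is recovered from classical solutions through (24).

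Several questions remain. Eq. (18) holds at $M=1$, but we have computed the probabilities $P_b$ only for large $M$. We have not obtained a rate in (34), and the lattice cutoff there is held fixed. Finally, the proofs rely on the evolution becoming adiabatic at late times, so they do not apply to the resonant backgrounds of [4,5].

## Appendix: Regularity and Asymptotic Solutions

**Schwartz functions.** The potential in (1) is bounded below by $-C(1+x^2)$. Hence $H$ is essentially self-adjoint on $C_0^\infty$, by the Faris-Lavine theorem [18]. In this paragraph constants may depend on $M$. For a real weight $\varpi$, integration by parts gives

$$
\langle\varpi\psi,H_0\varpi\psi\rangle\leq{\rm Re}\langle\varpi^2\psi,(H+Max)\psi\rangle+C\big\||\nabla\varpi|\,\psi\big\|^2 .
\tag{A1}
$$

Let $r=\sqrt{1+x^2}$ and $\varpi=[r/(1+\delta r)]^j$, so that $|\varpi'|\leq j\varpi/r$. Applying (A1) with the weight $\varpi/r$ bounds $\|\varpi'v\psi\|$. This bound extends to the domain of $H$ by density, and it gives

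$$
\frac{d}{dt}\|\varpi\psi_t\|\leq C\left(\|\varpi\psi_t\|+\|r^{j-1}H\psi_t\|\right)
$$

uniformly in $\delta$. Let $\delta\to0$ and use induction on $j$ for all the states $H^l\psi_t$ together. This shows that $r^jH^l\psi_t\in L^2$, locally uniformly in $t$.

Since $H_0\geq c|z|^2$, applying (A1) with regularized weights $r^i(1+|z|^2)^{j/2}$ then supplies the powers of $z$ one at a time. Elliptic regularity for an operator with polynomial coefficients supplies the derivatives.

**Asymptotic solutions.** We use the Liouville-Green construction [19]. Start from $\Omega=\omega\equiv\omega_k(X_b)$ at large $t$, and iterate

$$
\Omega^2=\omega^2+\Omega^{1/2}\,\partial_t^2\,\Omega^{-1/2}.
$$

For any $N$, finitely many steps give a function $\Omega_{(N)}$ with two properties. The difference $\Omega_{(N)}-\omega$ has order $-4$. The function $\Omega_{(N)}^{-1/2}\exp(-i\int\Omega_{(N)})$ solves the mode equation with $\omega^2$ changed by a function of order $-N$.

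The Volterra equation from $t=\infty$ corrects this function to an exact solution, with relative error $O(t^{-N})$. Each derivative of the error in $t$ or $b$ costs at most a factor $t^3$. The exact solutions for different $N$ have the same asymptotics up to a time-independent phase, so their modulus $\rho_k$ does not depend on $N$. Since $N$ is arbitrary, $\rho_k^{-2}-\omega$ has order $-4$. Conservation of the Wronskian gives $\rho_k>0$ and the equation for $\rho_k$ in Sec. II C.

Now consider $(i\partial_t-\Lambda)\phi=c$. Here $c$ has order $\mu$, and $\Lambda$ is real and of order $2$, with $|\Lambda|\asymp t^2$ at late times. Iterating $\phi=(i\dot\phi-c)/\Lambda$ produces approximate solutions of order $\mu-2$, and the order of their residuals falls by three at each step. Integrating the residual from $t=\infty$ gives an exact solution. After enough steps this solution no longer depends on their number, because nonzero homogeneous solutions have constant modulus. As before, it follows that the exact solution has order $\mu-2$.

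Both constructions extend to $t=0$ by solving the linear differential equations backward.
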